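\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\I}{{\mathbf 1}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\capa}{\operatorname{Cap}}

\begin{document}
\title[Coupled Brownian webs and erosion flows]{The classification of coupled Brownian webs and their erosion flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howitt and Warren constructed a one-parameter family of couplings of two Brownian webs, and identified the $N$-point motions of the flow of kernels obtained by filtering one web by the other. We solve the same problem for every coupling that has stationary independent increments in time, with no assumption on how the two webs interact. The flows that arise are parametrized by the measures on the line, not necessarily $\sigma$-finite, that vanish on sets of zero logarithmic capacity. Each is an erosion flow, with the measure as its rate of erosion. It follows that no driftless Howitt--Warren flow, other than the symmetric erosion flows, is a factor of the Brownian web.
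\end{abstract}

\maketitle

\section{Introduction}

Place independent fair signs at the sites $(k,n)$ of ${\mathbf Z}^2$ with $k+n$ even, and let a walker who is at $k$ at time $n$ step right or left according to the sign found there. The diffusive limit of the resulting coalescing walks is the Brownian web of Arratia \cite{arratia}, T\'oth and Werner \cite{tw}, and Fontes, Isopi, Newman and Ravishankar \cite{finr}. Now make a second array of signs from the first, by a random rule that is applied independently to each row of constant $n$ and preserves its law. We might reverse each sign with a probability depending on $k$, resample a fractal set of columns, or rearrange and reflect blocks of columns. The rule need not act site by site at all. In the limit we expect a pair of webs $(\W,\W')$ with stationary independent increments in time. Borrowing a term from Tsirelson \cite{tsirelson}, we call any such pair a joining. Every joining defines a stochastic flow of kernels, in the sense of Le Jan and Raimond \cite{ljr}, by
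\begin{equation}\label{filter}
K_{s,t}(x,\cdot)=\PP\bigl(W'_{x,s}(t)\in\cdot\mid\W\bigr),
\end{equation}
where $W'_{x,s}$ is the path of $\W'$ that leaves $x$ at time $s$. In this paper we determine all these flows.

Howitt and Warren \cite{hw} studied the joining that corresponds to reversing all signs with the same small probability. In this $\theta$-coupling, a path $X$ of one web and a path $X'$ of the other satisfy
\begin{equation}\label{sticky}
d\langle X,X'\rangle=\I(X=X')\,dt,\qquad dL^0(X-X')=2\theta\,\I(X=X')\,dt ,
\end{equation}
where $L^z$ denotes semimartingale local time at $z$. Their main theorem identifies the $N$-point motions of \eqref{filter} among the sticky Brownian motions of \cite{hw1}. A cluster of particles sheds one particle at a time, equally often on either side, and they named $K$ the erosion flow. Newman, Ravishankar and Schertzer \cite{nrs} constructed the $\theta$-coupling by switching the web at a Poisson set of special points. Schertzer, Sun and Swart \cite{sss} used this marking to obtain all the flows of \cite{hw1}, now called Howitt--Warren flows. Their theorem includes the asymmetric erosion flows that were conjectured in \cite{hw} to come from webs with drift. For flows other than erosion flows they condition on additional Poisson marks as well as on a web. In all these works the interaction between the paths is prescribed in advance, and is the same everywhere in space.

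We make no assumption about the interaction. Let $\M$ be the class of Borel measures $\Theta$ on $\R$, with values in $[0,\infty]$, that vanish on sets of zero logarithmic capacity. Two such measures are identified if they give the same value to $\int v^2\,d\Theta$ for every $v$ in the Sobolev space $H^{1/2}(\R)$. Call a joining local if the first equation in \eqref{sticky} holds. We show in Theorem \ref{markov} that the local joinings are in bijection with $\M$, and that composing joinings adds the measures. Let $K^\Theta$ be the flow obtained from the local joining with parameter $\Theta$. Our main result, Theorem \ref{main}, is that \emph{the flow obtained from any joining, local or not, has the law of $K^\Theta$ for exactly one $\Theta\in\M$}. The theorem also characterizes the $N$-point motions. When $\Theta$ is locally finite, they are the unique Brownian motions $X_1,\dots,X_N$, independent while apart, for which
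\begin{equation}\label{mp}
f(X(t))-\sum_{k=1}^N\int_\R\Theta(dz)\int_0^t\bigl(\nabla_{e_k}f+\nabla_{-e_k}f\bigr)(X(s))\,dL^z_s(X_k)
\end{equation}
is a martingale for all the piecewise linear test functions $f$ of \cite{hw}. Here $\nabla_{\pm e_k}$ are the one-sided derivatives in the coordinate directions. The theorem of Howitt and Warren is the case of a local joining with $\Theta(dz)=\theta\,dz$.

One consequence is that the Poisson marks of \cite{sss} cannot be manufactured from a web. For instance, the noise of the sticky flow of Le Jan and Raimond \cite{ljr2}, taken on the line, is not isomorphic to the noise of the web. Another concerns the theorem of Ellis and Feldheim \cite{ef} that the web can be recovered from its paths stopped on hitting a given position. We find that the single position may be replaced by a closed set if and only if that set has zero logarithmic capacity.

Section 2 fixes notation. In Section 3 we show that two copies of $\W'$, conditionally independent given $\W$, always form a local joining, and we attach a measure to each local joining. Section 4 gives an approximation by small random displacements. It is used in Section 5 to construct and compose the local joinings, after which we show that every joining coincides with its dual. Section 6 identifies the flows, and Section 7 contains the consequences just mentioned and an extension to webs with drift.

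\section{Preliminaries on the Brownian web and on capacity}

Until Section 7 all webs are standard, with no drift. Let $\F_{s,t}$ be generated by the variables $W_{x,u}(u')$ with $s\le u\le u'\le t$. We use the following facts from \cite{tw,finr,hw}. The web is determined by its paths from a countable dense set, and $W_{x,s}$ is continuous in probability in $(x,s)$. At a fixed time $t\ge s$, the path $W_{x,s}$ almost surely continues as the path starting from $(W_{x,s}(t),t)$. The past $\F_{-\infty,t}$ and the future $\F_{t,\infty}$ are independent, and together generate the web. Finally, the dual web with time reversed is a Brownian web $\hat\W$. The map $\W\mapsto\hat\W$ is an involution that takes $\F_{s,t}$ to $\F_{-t,-s}$, and for fixed $x,y$ and $s<t$,
\begin{equation}\label{dual}
\{W_{x,s}(t)\le y\}=\{\hat W_{y,-t}(-s)\ge x\}\quad\text{almost surely.}
\end{equation}

A \emph{joining} is a coupling $(\W,\W')$ of two webs whose law is invariant under time shifts, and for which $\F_{-\infty,t}\vee\F'_{-\infty,t}$ and $\F_{t,\infty}\vee\F'_{t,\infty}$ are independent for every $t$. We identify it with the operator
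\[
(AF)(\W)=\E[F(\W')\mid\W]
\]
on the $L^2$ space of the web. The operators that occur are the positivity preserving contractions with $A1=A^*1=1$ that commute with time shifts and split, at each time, as a tensor product of operators on the past and the future. Thus joinings are closed under products and adjoints, and form a compact set in the weak operator topology. Convergence in this topology implies convergence in law of finite families of paths. The pair $(\hat\W,\hat\W')$ is also a joining. We denote it by $\hat A$, and note that $A\mapsto\hat A$ respects products and adjoints.

The \emph{pair process} of a joining is $Z=(X,X')=(W_{x,0},W'_{x',0})$, with law $\PP_w$, where $w=(x,x')$. It is a Feller diffusion in the joint filtration, and both coordinates are Brownian motions in that filtration. Write $K^A$ for the flow \eqref{filter}. Its $N$-point motion is the Feller diffusion $(W^1_{x_1,0},\dots,W^N_{x_N,0})$, where the $\W^i$ are copies of $\W'$ that are conditionally independent given $\W$. Any two of these copies form the joining $A^*A$. The $N$-point motions determine the law of the flow \cite{ljr}.

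We turn to potential theory. Let $p_t$ be the heat kernel and $r_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$. For $\lambda>0$ and $k\in\R$ put
\[
\gamma=\sqrt{\lambda+k^2/4},\qquad \Psi_\lambda(k)=\frac{\lambda+k^2/2}{2\gamma},
\]
and let $\En_\lambda$ be the quadratic form on $L^2(\R)$ with Fourier multiplier $\Psi_\lambda$. Since $\Psi_\lambda$ is uniformly comparable to $\sqrt\lambda+|k|$, its domain is $H^{1/2}$. It is a regular Dirichlet form, because a Gaussian integration gives
\[
\Psi_\lambda(k)=\tfrac12\sqrt\lambda+\int_\R(1-\cos kx)\int_0^\infty e^{-\lambda t}p_t'(x)^2\,dt\,dx .
\]
From $1/\Psi_\lambda=\gamma^{-1}\bigl(1+\lambda/(\lambda+k^2/2)\bigr)$ we see that its Green function $G_\lambda(x)$ is positive, and differs from $\frac2\pi\log^+(1/|x|)$ by a bounded continuous function. The polar sets are therefore those of zero logarithmic capacity. Quasi-everywhere (q.e.) means outside a polar set, and $\capa$ denotes the capacity of $\En_1$.

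The following facts are in \cite[Chapter 2]{fot} and \cite[Chapter 6]{ah}. A function in $H^{1/2}$ has Lebesgue points q.e., and we always use the version defined by them. This version is continuous on the complement of an open set of arbitrarily small capacity. A convergent sequence in $H^{1/2}$ has a subsequence converging q.e. Say that a finite measure $\kappa$ has \emph{finite energy} if it belongs to $H^{-1/2}$, as it does when $G_\lambda\kappa$ is bounded. Then
\begin{equation}\label{energy}
\En_\lambda(G_\lambda\kappa,v)=\int v\,d\kappa,\qquad \kappa(O)\le c\,\|\kappa\|_{H^{-1/2}}\capa(O)^{1/2}.
\end{equation}
A Borel set is polar if and only if it is null for all such $\kappa$. A $\sigma$-finite measure that charges no polar set is a countable sum of measures of finite energy.

The class $\M$ is the analogue for $H^{1/2}$ of the capacitary measures of Dal Maso and Mosco \cite{dmm}. For a Borel set $E$, let $\infty_E\in\M$ give mass $0$ to sets whose intersection with $E$ is polar, and mass $\infty$ to all others. For $\Theta\in\M$ let $H_\Theta=H^{1/2}\cap L^2(\Theta)$. By Fatou's lemma and convexity, $v\mapsto\int v^2d\Theta$ is weakly lower semicontinuous on $H^{1/2}$. Hence for each $\sigma\in L^2(\R)$ there is a unique $m=G^\Theta_\lambda\sigma$ in $H_\Theta$ with
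\begin{equation}\label{var}
\En_\lambda(m,v)+\int mv\,d\Theta=\int\sigma v\,dz\qquad\text{for all }v\in H_\Theta .
\end{equation}
It minimizes $\En_\lambda(v,v)+\int v^2d\Theta-2\int\sigma v$. The operator $G_\lambda^\Theta$ is symmetric and determines $\Theta$ as an element of $\M$, and $G^0_\lambda$ is convolution with $G_\lambda$.

\section{Coupled webs}

For a joining $A$, put $\rho_A(w)=\pm1$ if $t^{-1}\E_w\langle X,X'\rangle(t)\to\pm1$ as $t\downarrow0$, and $\rho_A(w)=0$ otherwise.

\begin{lemma}\label{rigid}
Every joining has the following properties.
\begin{enumerate}
\item $d\langle X,X'\rangle=\rho_A(Z)\,dt$.
\item On each horizontal or vertical line in $\R^2$ there is at most one point where $\rho_A\ne0$.
\item $\rho_{\hat A}=\rho_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w=(x,x')$, let $A^{w,r}$ be the joining obtained by translating $\W$ by $-x$ and $\W'$ by $-x'$, and then magnifying space by $r^{-1}$ and time by $r^{-2}$.

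The bracket is Lipschitz, so it is differentiable at almost every time. By the Markov property and Blumenthal's law its derivative is $c(Z(t))$, where $c(w)$ is the almost sure right derivative at time zero under $\PP_w$, defined wherever this exists. To prove (1) we must show that $|c(w)|<1$ implies $c(w)=0$. Take a limit point of $A^{w,r}$ as $r\to0$. Its pair process from the origin is a planar Brownian motion with constant correlation $c=c(w)$. The position at time one has full support, so by the Markov and Feller properties the same is true from every starting point. Now take $n$ paths of the first web from distinct points, and one path of the second. Until two of them meet, the $n$ paths are orthogonal and each has correlation $c$ with the extra path. Hence $nc^2\le1$ for all $n$, and $c=0$.

If $\rho_A(x,x')$ and $\rho_A(x,x'')$ are both nonzero, then the increments of $W'_{x',0}$ and $W'_{x'',0}$ over $[0,t]$ agree up to sign, with an error $o(\sqrt t)$ in $L^2$. For $x'\neq x''$ their covariance is $o(t)$, which is a contradiction. Exchanging the webs completes the proof of (2).

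Suppose that $\rho_A(w)=1$. In any limit point of $A^{w,r}$ the two paths from the origin coincide. By the Markov property so do the two paths from $(y,1)$ for almost every $y$. By continuity and stationarity the two webs then coincide. Thus $\rho_A(w)=1$ implies $A^{w,r}\to I$, and the converse is clear. Likewise $\rho_A(w)=-1$ if and only if $A^{w,r}$ converges to the spatial reflection. Both conditions are unchanged on passing to the dual webs, which proves (3).
\end{proof}

A \emph{local pair} is a pair $(X,X')$ of Brownian motions in a common filtration, with any initial law, such that $d\langle X,X'\rangle=\I(X=X')\,dt$. This holds automatically on $\{X=X'\}$, by the occupation formula for $X-X'$. So the condition says only that the pair is a standard planar Brownian motion off the diagonal, and it is preserved under convergence in law. A joining is \emph{local} if its pair process is a local pair from every starting point.

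\begin{proposition}\label{local}
If $A$ and $\tilde A$ are joinings with $\rho_A=\rho_{\tilde A}$, then $\tilde A^*A$ is local. In particular $A^*A$, $AA^*$ and $\hat A^*A$ are local for every joining $A$.
\end{proposition}

\begin{proof}
Let $(\W,\W')$ and $(\W,\W'')$ have laws $A$ and $\tilde A$, with $\W'$ and $\W''$ conditionally independent given $\W$. Let $X'$ and $X''$ be paths of these two webs starting at time zero. List the paths of $\W$ from rational points with nonnegative time as $X_1,X_2,\dots$. Let $N_i$ be the increment of $X_i$ from its starting time, stopped when it first meets one of $X_1,\dots,X_{i-1}$. The $N_i$ are orthogonal martingales. A finite coalescing system is made of independent Brownian motions, suitably stopped. Hence every square integrable $\F_{0,\infty}$-measurable variable is a constant plus a sum of stochastic integrals against the $N_i$.

Write $\rho=\rho_A$. By Lemma \ref{rigid},
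\[
dX'=\sum_i\rho(X_i,X')\,dN_i+dM',\qquad dX''=\sum_i\rho(X_i,X'')\,dN_i+dM'',
\]
where $M'$ and $M''$ are orthogonal to every $N_i$. They are then orthogonal to the martingale closed by any bounded function of $\W$. So they remain martingales when $\sigma(\W)$ is added to the filtration at time zero. Given $\W$ they are independent, so $\langle M',M''\rangle=0$. It follows that
\[
d\langle X',X''\rangle=\sum_i\rho(X_i,X')\rho(X_i,X'')\,d\langle N_i\rangle ,
\]
and this vanishes on $\{X'\ne X''\}$ by Lemma \ref{rigid}(2).
\end{proof}

Let $Z=(X,X')$ be a local pair with initial law $\nu$. Write $L=L^0(X-X')$, so that $|X-X'|-L$ is a martingale, and put
\[
\Lambda^z_t=\int_0^t\I(X'(s)=z)\,dL^z_s(X).
\]
For fixed $\lambda>0$ define
\begin{gather*}
\mu=\E\int_0^\infty e^{-\lambda t}\delta_{Z(t)}\,dt,\qquad
m(z)=\E\int_0^\infty e^{-\lambda t}d\Lambda^z_t,\qquad
\ell=\E\int_0^\infty e^{-\lambda t}\delta_{X(t)}\,dL_t,\\
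\sigma_\nu(z)=\int\nu(dx,dx')\int_0^\infty e^{-\lambda t}p_t(z-x)p_t(z-x')\,dt .
\end{gather*}
Both measures are finite, and $m$ is a bounded density for the part of $\mu$ on the diagonal. We show the initial law or point as a superscript when necessary. In the coordinates $a=x-x'$ and $b=(x+x')/2$, the Fourier transform of $\sigma_\nu$ is $\nu(e^{ikb-\gamma|a|})/2\gamma$. For $a\neq0$ let $\pi_a$ be the function with Fourier transform $e^{-\gamma|a|}$. It is the discounted density of the point at which planar Brownian motion hits the diagonal, so it is positive and jointly continuous.

\begin{lemma}\label{forward}
Let $\tau$ be the first meeting time of a local pair. Off the diagonal, the contribution to $\mu$ of the times after $\tau$ has density
\begin{equation}\label{poisson}
q(x,x')=\tfrac12(\pi_a*\ell)(b).
\end{equation}
For every $z$, the measure $\E\int e^{-\lambda t}\delta_{X'(t)}\,dL^z_t(X)$ has no atom other than $z$, and
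\begin{equation}\label{pot}
m(z)=\E\bigl[e^{-\lambda\tau}r_\lambda(z-X(\tau))\bigr]-\tfrac12G_\lambda\ell(z)=G_\lambda\sigma_\nu(z)-\tfrac12G_\lambda\ell(z).
\end{equation}
The measure $\ell$ has finite energy, $m$ belongs to $H^{1/2}$, every point is a Lebesgue point of $m$, and
\begin{equation}\label{weak}
\En_\lambda(m,v)+\tfrac12\int v\,d\ell=\int\sigma_\nu v\,dz\qquad\text{for all }v\in H^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $f\in C_c(\R\setminus\{0\})$, let $F$ be the bounded continuous solution of $\gamma^2F-F''=f$ on $\R\setminus\{0\}$ with $F(0)=0$. Its derivative jumps at zero by $\int f(a)e^{-\gamma|a|}da$. Apply the It\^o--Tanaka formula to $e^{-\lambda t}F(a)e^{ikb}$ along $Z$, from time $\tau$ onwards. This gives
\[
\E\int_\tau^\infty e^{-\lambda t}f(a_t)e^{ikb_t}dt=\tfrac12\int e^{ikz}\ell(dz)\int f(a)e^{-\gamma|a|}da,
\]
which is \eqref{poisson}.

Let $f$ now be continuous on $\R^2$, with compact support off the diagonal. The two sides of
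\[
\E\int_\tau^\infty e^{-\lambda t}f(Z)\,dL^z(X)=\int f(z,x')q(z,x')\,dx'
\]
agree for almost every $z$ by the occupation formula. Both are continuous in $z$, so they agree for all $z$. Since $Z$ is a planar Brownian motion before $\tau$, the statement about atoms follows. The function $x\mapsto\int\pi_a(x-a/2)\,da$ has Fourier transform $2\gamma/(\gamma^2+k^2/4)=1/\Psi_\lambda$, so it is $G_\lambda$. Letting $f$ increase to $\I(x\ne x')$ gives the first equality in \eqref{pot}. The second is checked by Fourier transform.

The first term in \eqref{pot} is bounded and continuous, and $m\ge0$. So $G_\lambda\ell$ is bounded, and \eqref{energy} gives \eqref{weak}. The average of $G_\lambda$ over a short interval centred at $x$ is at most $G_\lambda(x)+c$. By dominated convergence the averages of $G_\lambda\ell$ about any point converge to its value there. As $G_\lambda\ell$ is also lower semicontinuous, every point is a Lebesgue point.
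\end{proof}

We call a local joining a \emph{$\Theta$-coupling} if $m^w=G^\Theta_\lambda\sigma_w$ for all $w$ and $\lambda$. By \eqref{weak}, the coupling \eqref{sticky} is a $\Theta$-coupling with $\Theta=\theta\,dz$. The next result has the flavour of the theorem of Arendt and Warma \cite{aw} that the local boundary conditions between those of Dirichlet and Neumann are given by measures. The use of time reversal in its proof comes from the theory of Revuz measures and excessive measures \cite{revuz,fg}.

\begin{proposition}\label{revuz}
For every local joining there are a Borel set $S$, and a $\sigma$-finite measure $\vartheta$ on $S$ charging no polar set, such that under each $\PP_w$
\begin{equation}\label{path}
\Lambda^z\equiv0\ \text{ a.s. for each }z\notin S,\qquad \I_S(X)\,dL=2\int_S\vartheta(dz)\,d\Lambda^z .
\end{equation}
The joining is a $\Theta$-coupling, with $\Theta=\vartheta+\infty_{\R\setminus S}$. Any local pair satisfying \eqref{path} is Markov in its filtration, with the same transition function as $Z$.
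\end{proposition}

\begin{proof}
Take $\lambda=1$ and an initial law $\nu_0$ of full support, and put
\[
S=\{m^{\nu_0}>0\},\qquad \vartheta=\I_S\,\ell^{\nu_0}/(2m^{\nu_0}).
\]
Paths of one web from nearby points coalesce quickly with high probability, so $m^w(z)$ is continuous in $w$. Hence $m^w(z)=0$ for all $w$ when $z\notin S$. This is the first part of \eqref{path}.

We claim next that for $z\in S$,
\begin{equation}\label{stick}
\E_{(z,z)}\int_0^t\I(X\ne X')\,ds=o(t)\qquad\text{as }t\downarrow0.
\end{equation}
Under $\PP_{\nu_0}$ the process $\Lambda^z$ is not identically zero. Apply Lebesgue's differentiation theorem to it on the time scale of $L^z(X)$, and then the strong Markov property at an inverse local time. We find that $\Lambda^z_t/L^z_t(X)\to1$ with positive $\PP_{(z,z)}$-probability, and so almost surely. Therefore $\E_{(z,z)}[L^z_{2t}(X)-\Lambda^z_{2t}]=o(\sqrt t)$. On the other hand, suppose that at time $t$ the pair is within $M\sqrt t$ of $(z,z)$ and $|X-X'|\ge\delta\sqrt t$. Then the expected increase of $L^z(X)$, before the pair meets and before time $2t$, is at least $c(M,\delta)\sqrt t$, with $c(M,\delta)>0$. It follows that $(X(t)-X'(t))/\sqrt t\to0$ in probability, and hence in $L^2$. This is \eqref{stick}.

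Fix $w$, let $\nu_1=(\nu_0+\delta_w)/2$, and let $\nu$ be either $\nu_0$ or $\delta_w$. We show that
\begin{equation}\label{ratio}
\ell^\nu=(m^\nu/m^{\nu_1})\,\ell^{\nu_1}\quad\text{on }S .
\end{equation}
Let $k$ be a bounded version of $d\mu^\nu/d\mu^{\nu_1}$ with $k(z,z)=m^\nu(z)/m^{\nu_1}(z)$ for $z\in S$. Start the pair with law $\nu_1$ at time $\alpha=1-T$, where $T$ is an independent standard exponential variable, and keep it in a cemetery state until then. Let $Y=(d\nu/d\nu_1)(Z(\alpha))$. For $0\le t\le1$, the law of $Z(t)$ on $\{\alpha\le t\}$ is $e^{t-1}\mu^{\nu_1}$, and after weighting by $Y$ it is $e^{t-1}\mu^\nu$. By the Markov property, the reversed martingale $M_t=\E[Y\mid Z(u),u\ge t]$ therefore equals $k(Z(t))$ almost surely on $\{\alpha\le t\}$. Take a version of $M$ with left and right limits. For bounded continuous $\phi$, approximation by Riemann sums gives
\begin{equation}\label{reverse}
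\E\Bigl[Y\int_{\alpha\vee0}^1\phi(X)\,dL\Bigr]=\E\int_{\alpha\vee0}^1\phi(X)M\,dL .
\end{equation}
At all but countably many $t>\alpha\vee 0$, $M_t$ is the limit as $\delta\downarrow0$ of $\delta^{-1}\int_t^{t+\delta}k(Z(u))\,du$. Suppose that $t$ is the inverse of $L$ at a fixed level, and that $X(t)=z\in S$. Then these averages converge in probability to $k(z,z)$. This follows from the strong Markov property and \eqref{stick}, because $X$ is a Brownian motion and $z$ is a Lebesgue point of $m^\nu$ and $m^{\nu_1}$. Hence $M=k(Z)$ almost everywhere for $\I_S(X)\,dL$. Equation \eqref{reverse} extends to bounded Borel $\phi$. For $\phi$ vanishing off $S$ it is \eqref{ratio}, multiplied by $1-e^{-1}$.

The two cases of \eqref{ratio} give $\I_S\ell^w=2m^w\vartheta$. So the two sides of the second equation in \eqref{path} are continuous additive functionals with the same finite $1$-potential, and they are equal.

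Finally take any local pair satisfying \eqref{path}, and any $\lambda$. Then $m=0$ off $S$ and $\I_S\ell=2m\vartheta$, so $m\in H_\Theta$. A function in $H_\Theta$ vanishes q.e.\ off $S$, and hence $\ell$-almost everywhere off $S$. Thus \eqref{weak} becomes \eqref{var}, and $m=G^\Theta_\lambda\sigma_\nu$. By Lemma \ref{forward}, $m$ and $\nu$ determine $\ell$ and then $\mu$. So $\nu$ determines the law of the pair at each time. The hypotheses still hold after conditioning on an event observed by time $s$ and shifting time by $s$, and this gives the Markov property.
\end{proof}

\begin{proposition}\label{unique}
For each $\Theta\in\M$ there is at most one $\Theta$-coupling. It is self-adjoint, and its pair process determines $\Theta$.
\end{proposition}

\begin{proof}
By Lemma \ref{forward}, $\Theta$ determines the pair process. Conversely the functions $\sigma_{(z,z)}$ span a dense subspace of $L^2(\R)$, so the pair process determines $G^\Theta_1$, and hence $\Theta$.

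Let ${\mathbf Q}\ll\PP_w$ be a law under which both coordinates are local martingales. Brackets and local times are unchanged by the change of measure, so ${\mathbf Q}=\PP_w$ by Proposition \ref{revuz}. Thus $\PP_w$ is extremal among martingale laws. By the theorem of Jacod and Yor \cite{jy}, every martingale in the filtration of $Z$ is a stochastic integral against $Z$. Consequently, copies of the pair process and single Brownian motions that are mutually orthogonal in a common filtration are independent, given their starting points.

Consider finitely many paths from the two webs. By the Markov property and induction, it suffices to determine their law when they start at the same time, and only until two distinct paths of the same web meet. Fix $\delta>0$. At a stopping time when any two such paths are more than $4\delta$ apart, group a path of $\W$ with a path of $\W'$ if they are within $2\delta$. Each path has at most one partner. Different groups cannot meet before some path has moved by $\delta$, so until then they are orthogonal. Continuing them independently after that time, we see from the previous paragraph that their joint law up to it is determined. Repeat this step, and then let $\delta\to0$. This proves uniqueness. The adjoint of a $\Theta$-coupling is a $\Theta$-coupling, so the two are equal.
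\end{proof}

We write $U_\Theta$ for the $\Theta$-coupling when it exists. Note that $U_0=I$.

\section{A convergence result}

The following argument keeps one coupling fixed and approximates the other, as in \cite[Section 5]{hw}. We use random displacements in place of the switching used there, because their rate can be made to depend on position. We identify a function $\theta$ with the measure $\theta(z)\,dz$.

\begin{proposition}\label{kick}
Let $\theta\ge0$ be bounded and continuous. Then $U_\theta$ exists. If $U_\Theta$ exists, then so does $U_{\Theta+\theta}$, and it equals $U_\theta U_\Theta$.
\end{proposition}

\begin{proof}
Let $(\W,\W'')$ be a $\Theta$-coupling. Independently, take a Poisson process of points $(t,u,\pm)$, with $0<u<\sup\theta$ and intensity $\epsilon^{-1}dt\,du$ for each sign. Define paths $W^\epsilon_{x,s}$ that follow $\W$ between the Poisson times, and are moved at such a time by the map $x\mapsto x\pm\epsilon\I(u<\theta(x))$. Each is a Brownian motion plus a martingale whose variance is $O(\epsilon)$.

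Let $Y$ be the difference of any two of the paths of $\W$, $\W''$ or $W^\epsilon$. It is a martingale whose continuous part has bracket $2\int\I(Y\ne0)\,dt$. It\^o's formula for the even convex function with second derivative $\I_{(-\delta,\delta)}$ gives, uniformly in $\epsilon\le1$,
\begin{equation}\label{near}
\E\int_0^t\I(0<|Y|<\delta)\,ds\le c\,\delta\sqrt t .
\end{equation}
If both paths belong to $W^\epsilon$, then $Y$ is absorbed at zero. The drift of $|Y|$ is then bounded, and vanishes unless $0<|Y|<2\epsilon$. So $\E|Y(t)|-\E|Y(0)|\to0$ by \eqref{near}.

Along a subsequence, $\W$ and the paths of $W^\epsilon$ from rational points converge jointly in law. The limiting paths are Brownian motions in a common filtration, orthogonal while apart. Those that come from $W^\epsilon$ coalesce, because the distance between two of them is a martingale. They therefore generate a web $\W'$. Stationarity and independence of increments pass to the limit at rational times, and extend to all times by continuity. Thus $(\W,\W')$ is a local joining $A$. Since the law of $\W$ is fixed, the convergence holds against bounded measurable functions of $\W$. Hence it holds jointly with $\W''$, and in the limit $\W'$ and $\W''$ are conditionally independent given $\W$. So $(\W',\W'')$ is the joining $A^*U_\Theta$, and it too is local. We show that it is a $(\Theta+\theta)$-coupling. The case $\Theta=0$ then gives $A=U_\theta$, and the proposition follows.

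Fix a rational $w=(x,x')$. Let $\mu^\epsilon$ be the discounted occupation measure of $(W^\epsilon_{x,0},W''_{x',0})$, and $m^\epsilon$ its density on the diagonal. We have $m^\epsilon\le r_\lambda(\cdot-x')$. By \eqref{near}, $m^\epsilon$ converges weakly in $L^2$ to the function $m$ of the limiting pair. Take $\psi\in C_c(\R)$, and put
\[
v=G^\Theta_\lambda\psi,\qquad u(w')=\int\sigma_{w'}v\,dz=\int\psi\,G^\Theta_\lambda\sigma_{w'}\,dz .
\]
Truncation in the minimization problem shows that $v$ is bounded. The function $u$ is the resolvent of the pair process of $U_\Theta$, applied to $\psi(x)\I(x=x')$. The displacements are a bounded perturbation of that process, so
\begin{equation}\label{perturb}
\int m^\epsilon\psi\,dz=u(w)+\int\theta(y)\,\epsilon^{-1}\Delta_\epsilon u(y,y')\,\mu^\epsilon(dy,dy'),
\end{equation}
where $\Delta_\epsilon$ is the second difference with step $\epsilon$ in the first variable.

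On the diagonal, $\epsilon^{-1}\Delta_\epsilon u$ is obtained from $v$ by the Fourier multiplier $(e^{-\gamma\epsilon}\cos(k\epsilon/2)-1)/\gamma\epsilon$. This tends boundedly to $-1$, so the diagonal contributes $-\int\theta mv$ to the limit of \eqref{perturb}. For the remainder, note that $\sigma_{w'}(z)$ is the resolvent kernel of planar Brownian motion from $w'$ to $(z,z)$. It has a logarithmic singularity, and its second derivatives are $O(|w'-(z,z)|^{-2})$. Integrating in $z$, we see that $\epsilon^{-1}\Delta_\epsilon u$ is uniformly bounded, and is $O(\epsilon/\delta)$ where $|y-y'|\ge\delta\ge4\epsilon$. By \eqref{near} the contribution from off the diagonal tends to zero.

Hence $\int m\psi=\int(\sigma_w-\theta m)v$ for all $\psi$. This says that $m=G^\Theta_\lambda(\sigma_w-\theta m)$, or equivalently $m=G_\lambda^{\Theta+\theta}\sigma_w$. The identity extends to all $w$ by continuity.
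\end{proof}

Write $\Theta_n\to\Theta$ if both of the following hold. Whenever $v_n\to v$ weakly in $H^{1/2}$, we have $\liminf\int v_n^2d\Theta_n\ge\int v^2d\Theta$. For every bounded $v\in H^{1/2}$, we have $\limsup\int v^2d\Theta_n\le\int v^2d\Theta$. These conditions are preserved when a fixed element of $\M$ is added to all the measures.

\begin{lemma}\label{closure}
If $\Theta_n\to\Theta$ and each $U_{\Theta_n}$ exists, then $U_\Theta$ exists and is their weak limit. A subset of $\M$ that contains the bounded continuous densities and is closed under this convergence is the whole of $\M$.
\end{lemma}

\begin{proof}
Bounded functions are dense in $H_\Theta$. So every weak limit point of the minimizers $G_\lambda^{\Theta_n}\sigma_w$ is the minimizer $G^\Theta_\lambda\sigma_w$. Any limit point of the $U_{\Theta_n}$ is a local joining. For a local pair and $f\in C_c^\infty(\R^2)$, It\^o's formula reads
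\[
\mu(\lambda f-\tfrac12\Delta f)-f(w)=\int m(z)\,\partial_x\partial_{x'}f(z,z)\,dz .
\]
Hence convergence in law of local pairs implies convergence of $m$ as a distribution. The limit point is therefore a $\Theta$-coupling, and Proposition \ref{unique} gives the first assertion.

If $\kappa$ has finite energy, then $\kappa*p_{1/n}$ converges to $\kappa$ strongly in $H^{-1/2}$. For bounded $v\in H^{1/2}$ we have $v^2\in H^{1/2}$. If $v_n\to v$ weakly, then $(|v_n|\wedge M)^2$ is bounded in $H^{1/2}$ and converges locally in $L^2$, so it converges weakly to $(|v|\wedge M)^2$. These remarks show that $\kappa*p_{1/n}\to\kappa$ in our sense. An increasing sequence of measures also converges to its limit in our sense. It remains to write an arbitrary $\Theta\in\M$ as a countable sum of measures of finite energy.

Let $(v_n)$ be dense in $H_\Theta$ for the norm of $H^{1/2}$, and let $E$ be the set where all the $v_n$ vanish. Then $\Theta$ is $\sigma$-finite off $E$, and every function in $H_\Theta$ vanishes q.e.\ on $E$. So $\Theta=\I_{\R\setminus E}\Theta+\infty_E$ in $\M$. The first term is a sum of the required kind. For the second, take a sequence that is dense, in $H^{-1/2}$, among the measures of finite energy carried by $E$. Let $\kappa$ be its sum with small positive weights. If $\int|v|\,d\kappa=0$, then $v=0$ q.e.\ on $E$. Hence $\infty_E=\kappa+\kappa+\cdots$ in $\M$.
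\end{proof}

\section{The Markov property and duality}

\begin{theorem}\label{markov}
The map $\Theta\mapsto U_\Theta$ is a bijection from $\M$ onto the set of local joinings, and
\[
U_\Theta U_{\Theta'}=U_{\Theta+\Theta'}\qquad\text{for all }\Theta,\Theta'\in\M .
\]
\end{theorem}

\begin{proof}
Proposition \ref{kick} and Lemma \ref{closure} show that $U_\Theta$ exists for every $\Theta$. The map is a bijection by Propositions \ref{revuz} and \ref{unique}. Fix $\Theta'$. The identity holds when $\Theta$ is a bounded continuous density. It is preserved under $\Theta_n\to\Theta$, since multiplication by a fixed operator is weakly continuous. Lemma \ref{closure} completes the proof.
\end{proof}

In particular $U_\Theta=U_{\Theta/2}^2$ is nonnegative definite, and its roots $(U_\Theta)^u=U_{u\Theta}$, for $u=2^{-j}$, are again joinings. This has a strong consequence for joinings that are not local.

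\begin{proposition}\label{selfdual}
Every joining satisfies $\hat A=A$.
\end{proposition}

\begin{proof}
First take $A=U_\Theta$. For $w'=(y,y')$, let $c_t(w,w')$ be the covariance of $\I(X(t)\le y)$ and $\I(X'(t)\le y')$ under $\PP_w$. Representing the two indicators as stochastic integrals, we get
\[
c_t(w,w')=\E_w\int_0^tp_{t-s}(y-X(s))\,p_{t-s}(y'-X(s))\,\I(X(s)=X'(s))\,ds,
\]
and so
\begin{equation}\label{cov}
\int_0^\infty e^{-\lambda t}c_t(w,w')\,dt=\int\sigma_{w'}\,G^\Theta_\lambda\sigma_w\,dz .
\end{equation}
Thus $c_t$ is symmetric. By \eqref{dual} the corresponding function for $\hat A$ is the transpose of $c_t$. So $\hat A$ has the same pair process as $A$, and $\hat A=A$ by Proposition \ref{unique}.

Now let $A$ be arbitrary. By Proposition \ref{local} and the case just treated, $\hat A^*\hat A=A^*A$ and $\hat A\hat A^*=AA^*$. The joining $\hat A^*A$ is also local, so it is self-adjoint and nonnegative definite. Its square is
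\[
(\hat A^*A)^*(\hat A^*A)=A^*\hat A\hat A^*A=(A^*A)^2 .
\]
By uniqueness of square roots, $\hat A^*A=A^*A$. Expanding the product now gives $(A-\hat A)^*(A-\hat A)=0$.
\end{proof}

The next lemma shows that $\Theta$ is the rate at which two paths separate. Let $\chi_{z,y,t}=\I(W_{z,0}(t)\le y)$, and put
\[
\eta^\Theta_\lambda(z,y)=\lambda\int_0^\infty e^{-\lambda t}\bigl\langle\chi_{z,y,t},(I-U_\Theta)\chi_{z,y,t}\bigr\rangle\,dt=\PP_{(z,z)}\bigl(X(T)\le y<X'(T)\bigr).
\]
From now on $T$ is an independent exponential time of rate $\lambda$.

\begin{lemma}\label{rate}
The kernel $\eta^\Theta_\lambda$ is symmetric. For $v\in H^{1/2}$, as $\lambda\to\infty$,
\[
\lambda\iint(v(z)-v(y))^2\eta^\Theta_\lambda(z,y)\,dz\,dy\to0,\qquad
\lambda\iint v(z)^2\eta^\Theta_\lambda(z,y)\,dz\,dy\to\int v^2d\Theta .
\]
\end{lemma}

\begin{proof}
By \eqref{cov}, $\eta^\Theta_\lambda(z,y)=\lambda\int\sigma_{(y,y)}(G^0_\lambda-G_\lambda^\Theta)\sigma_{(z,z)}$, which is symmetric. Also $\eta^\Theta_\lambda(z,y)\le e^{-\sqrt{2\lambda}|z-y|}$. So the first expression is at most a constant times $\int\sqrt\lambda\,k^2(2\lambda+k^2)^{-1}|\hat v(k)|^2dk$, and tends to zero by dominated convergence.

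It remains to find the limit of $\lambda\iint v(z)v(y)\eta^\Theta_\lambda$. Put $\sigma=\lambda\int v(z)\sigma_{(z,z)}\,dz$ and $v_\lambda=G^0_\lambda\sigma=\lambda r_\lambda*v$. The quantity in question is
\[
\int\sigma\,(G^0_\lambda-G^\Theta_\lambda)\sigma\,dz=\min_u\Bigl\{\En_\lambda(v_\lambda-u,v_\lambda-u)+\int u^2d\Theta\Bigr\}.
\]
For $u=v$ the first term is comparable to $\int(\sqrt\lambda+|k|)k^4(2\lambda+k^2)^{-2}|\hat v|^2dk$, which tends to zero. This gives the upper bound. If the minimum stays bounded along a sequence of $\lambda$, then the minimizers are bounded in $H^{1/2}$ and converge to $v$ in $L^2$. Weak lower semicontinuity gives the lower bound.
\end{proof}

\section{The erosion flows}

Let $L_N$ be the space of continuous functions on $\R^N$ that are affine on each of the $N!$ closed cones determined by an ordering of the coordinates. Let $X_1,\dots,X_N$ be Brownian motions in a common filtration, any two of which form a local pair, and write $L^{ij}=L^0(X_i-X_j)$. If $f\in L_N$, then $c\sum|x_i-x_j|\pm f$ are both convex for large $c$. Hence $f(X)$ is a semimartingale whose drift is dominated by $c\sum dL^{ij}$.

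For disjoint nonempty sets of indices $I$ and $J$, define
\[
g_{IJ}(x)=\min_{j\in J}x_j-\max_{i\in I}x_i,\qquad L^{IJ}=L^0(g_{IJ}(X)),
\]
using the right-continuous version of local time. By Tanaka's formula, at times when the coordinates in $I\cup J$ all agree, the drift of $g_{IJ}^+(X)$ is $\frac12dL^{IJ}$. At these times $L^{IJ}$ measures the splitting of the cluster into $I$ on the left and $J$ on the right.

Fix $\Theta\in\M$, and let $(S,\vartheta)$ be given by Proposition \ref{revuz} for the joining $U_{2\Theta}$. For a set of indices $C$, let $D_C$ be the set of $x$ whose coordinates in $C$ are all equal to one point of $S$. We say that $X$ is \emph{$\Theta$-eroding} if the following hold.
\begin{itemize}
\item[(i)] For $i\ne j$, $(X_i,X_j)$ is a local pair satisfying \eqref{path}. Thus it is the pair process of $U_{2\Theta}$.
\item[(ii)] For all $I,J$ as above, and distinct $i,j$ in $C=I\cup J$,
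\begin{equation}\label{rule}
\I_{D_C}(X)\,dL^{IJ}=\tfrac12\bigl\{\I(|I|=1)+\I(|J|=1)\bigr\}\,\I_{D_C}(X)\,dL^{ij}.
\end{equation}
\end{itemize}
So on $S$, a cluster loses single particles only, at the same rate on both sides. Off $S$ the particles spend no time together, and no further condition is needed there. Write $K^\Theta$ for the flow obtained from $U_\Theta$.

\begin{theorem}\label{main}
Let $A$ be any joining of two Brownian webs, and let $\Theta$ be the element of $\M$ with $A^*A=U_{2\Theta}$. For every $N$ and every starting point, the $N$-point motion of $K^A$ is the unique in law $\Theta$-eroding process. Consequently $K^A$ has the law of $K^\Theta$, and the flows obtained from joinings are in bijection with $\M$.
\end{theorem}

We prepare for the proof with three lemmas. In the first two, $A$ and $\Theta$ are as in the theorem. Let $F(z,y)=K^A_{0,T}(z,(-\infty,y])$. Fix a bounded $v\in H_\Theta$, and for a polynomial $f(q)$ vanishing at $0$ and $1$ write
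\[
[f]_\lambda=\lambda\iint v(z)^2\,\E f(F(z,y))\,dz\,dy .
\]

\begin{lemma}\label{moments}
For $k,l\ge1$, as $\lambda\to\infty$,
\[
[q^k(1-q)^l]_\lambda\to\tfrac12\bigl\{\I(k=1)+\I(l=1)\bigr\}\int v^2d\vartheta .
\]
\end{lemma}

\begin{proof}
Let $h(q)=q(1-q)$. On $[0,1]$ we have $q^k(1-q)^l=\alpha h+\beta(1-2q)h+O(h^2)$, where $\alpha$ is the coefficient in the statement and $\beta$ is a constant. We treat the three terms in turn.

Since $\E h(F(z,y))=\eta^{2\Theta}_\lambda(z,y)$, Lemma \ref{rate} gives $[h]_\lambda\to2\int v^2d\Theta=\int v^2d\vartheta$.

By \eqref{dual} and Proposition \ref{selfdual}, $F(z,y)$ has the law of $1-F(y,z)$. So the kernel $\zeta=\E[(1-2F)h(F)]$ is antisymmetric, and $|\zeta|\le\eta^{2\Theta}_\lambda$. Therefore
\[
[(1-2q)h]_\lambda=\frac\lambda2\iint(v(z)-v(y))(v(z)+v(y))\zeta(z,y)\,dz\,dy,
\]
and this tends to zero by the Cauchy--Schwarz inequality and Lemma \ref{rate}.

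For the last term put $B=A^*A$ and $P=AA^*$. Let $\chi$ be any indicator function of the web, and write $\phi=A\chi$ and $\psi=h(\phi)$. Since $P$ is local, $P^u$ is a symmetric Markov operator for $u=2^{-j}$. As $h$ is $1$-Lipschitz,
\[
\langle\psi,(I-P^u)\psi\rangle\le\langle\phi,(I-P^u)\phi\rangle=\langle\chi,B(I-B^u)\chi\rangle\le u\langle\chi,(I-B)\chi\rangle .
\]
The last step uses $b(1-b^u)\le u(1-b)$ on $[0,1]$. Next, $0\le\psi\le\min(\phi,1-\phi)$, so
\[
0\le A^*\psi\le\min(B\chi,1-B\chi)\le|\chi-B\chi| ,
\]
and hence $\langle\psi,P\psi\rangle\le\langle\chi,(I-B)^2\chi\rangle$. For $p\in[0,1]$ we have $1\le2(1-p^u)+2^{1/u}p$. The spectral theorem for $P$ now gives
\[
\|\psi\|^2\le2u\langle\chi,(I-B)\chi\rangle+2^{1/u}\langle\chi,(I-B)^2\chi\rangle .
\]
By Theorem \ref{markov}, $(I-B)^2=2(I-U_{2\Theta})-(I-U_{4\Theta})$. Taking $\chi=\chi_{z,y,t}$ and averaging over $t$, we obtain
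\[
\E\,h(F)^2\le2u\,\eta_\lambda^{2\Theta}+2^{1/u}\bigl(2\eta^{2\Theta}_\lambda-\eta_\lambda^{4\Theta}\bigr).
\]
The limit in Lemma \ref{rate} is linear in $\Theta$, so the second term contributes nothing to it. Thus $\limsup[h^2]_\lambda\le2u\int v^2d\vartheta$, and we let $u\to0$.
\end{proof}

\begin{lemma}\label{erode}
The $N$-point motion of $K^A$ is $\Theta$-eroding.
\end{lemma}

\begin{proof}
Property (i) holds because $A^*A=U_{2\Theta}$. For (ii) we may assume that $C=\{1,\dots,N\}$, and we write $D=D_C$. By \eqref{path}, $\I_D(X)\,dL^{ij}$ does not depend on $j$. By symmetry it does not depend on $i$ either. So $\I_D(X)\,dL^{IJ}$ is dominated by a multiple of $\I_D(X)\,dL^{12}$. Motoo's theorem \cite[\S66]{sharpe} states that if one continuous additive functional is absolutely continuous with respect to another, then the density is a function of the current state. Hence, for some bounded function $\beta$,
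\[
\I_D(X)\,dL^{IJ}=\beta(X_1)\I_D(X)\,dL^{12}.
\]

Start the process from $(z,\dots,z)$, with $z$ distributed according to the finite measure $\lambda v(z)^2dz$. Let $m_\lambda$ and $\ell_\lambda$ belong to the pair $(X_1,X_2)$. The total mass of $\ell_\lambda$ is $\E|X_1(T)-X_2(T)|=2[h]_\lambda$, which tends to $2\int v^2d\vartheta$. By \eqref{pot}, $m_\lambda=\lambda r_\lambda*v^2-d_\lambda$, where $d_\lambda=\frac12G_\lambda\ell_\lambda$ lies between $0$ and $\sup v^2$. So $\En_\lambda(d_\lambda,d_\lambda)=\frac12\int d_\lambda\,d\ell_\lambda$ is bounded. It follows that $d_\lambda$ is bounded in $H^{1/2}$ and tends to zero in $L^2$, so it tends weakly to zero in $H^{1/2}$. The measure $\kappa=\I_S\ell^{\nu_0}$ from Proposition \ref{revuz} has finite energy and is equivalent to $\vartheta$. Thus $d_\lambda\to0$ and $\lambda r_\lambda*v^2\to v^2$ in $L^1(\kappa)$.

By \eqref{path}, the part of $\ell_\lambda$ collected while $X\in D$ is $2m^D_\lambda\vartheta$, where $m^D_\lambda(z)=\E\int e^{-\lambda t}\I_D(X)\,dL^z(X_1)$. A union bound over the other particles gives
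\[
0\le\lambda r_\lambda*v^2-m^D_\lambda\le(N-1)d_\lambda\qquad\text{on }S .
\]
So $m_\lambda^D\to v^2$ in $\kappa$-measure. Compare total masses, using the lemmas of Fatou and Scheff\'e. We find that $2m^D_\lambda\vartheta\to2v^2\vartheta$ in total variation, and that the mass of the rest of $\ell_\lambda$ tends to zero. The same holds for every pair of indices. Therefore the drift of $g^+_{IJ}(X)$ outside $D$ is negligible, and
\[
\E\,g_{IJ}^+(X(T))\to\int\beta v^2d\vartheta .
\]
But $g^+_{IJ}(x)=\int\I(\max_Ix_i\le y<\min_Jx_j)\,dy$, so the left side is $[q^{|I|}(1-q)^{|J|}]_\lambda$. Take for $v$ the product of $m^{\nu_0}$, which is positive on $S$, with an arbitrary function in $C_c^\infty(\R)$. Lemma \ref{moments} shows that $\beta$ equals the constant in \eqref{rule} almost everywhere for $\vartheta$. By \eqref{path} this suffices.
\end{proof}

For uniqueness we use the method of duality \cite[Section 4.4]{ek}, with the function suggested by \eqref{dual}. Let $\mu_X=\E\int_0^\infty e^{-\lambda t}\delta_{X(t)}\,dt$, and order $\R^N$ coordinatewise.

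\begin{lemma}\label{duality}
If $X$ and $Y$ are $\Theta$-eroding, with initial laws $\nu_X$ and $\nu_Y$, then
\[
(\mu_X\otimes\nu_Y)\{x\le y\}=(\nu_X\otimes\mu_Y)\{x\le y\}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a smooth even probability density supported in $(-1,1)$, with distribution function $\Phi$. Put $f_r(x,y)=\prod_k\Phi((y_k-x_k)/r)$. Apply It\^o's formula to $f_r$ in each variable separately. Its second derivatives in $x$ and in $y$ agree, so
\[
(\mu_X\otimes\nu_Y-\nu_X\otimes\mu_Y)(f_r)=\sum_{i<j}\iint\bigl\{\I(x_i=x_j)-\I(y_i=y_j)\bigr\}\partial_{x_i}\partial_{x_j}f_r\,d\mu_X\,d\mu_Y .
\]
The marginals of $\mu_X$ and $\mu_Y$ have no atoms. Hence it is enough to show that each term on the right tends to zero with $r$. Take $(i,j)=(1,2)$, and let
\begin{gather*}
I_r=\iint\I(x_1=x_2,\ y_1\ne y_2)\,\partial_{x_1}\partial_{x_2}f_r\,d\mu_X\,d\mu_Y,\\
m_X(z,\cdot)=\E\int_0^\infty e^{-\lambda t}\I(X_2(t)=z)\,\delta_{X(t)}\,dL^z_t(X_1).
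\end{gather*}
We shall prove that
\begin{equation}\label{limit}
I_r\to\int\vartheta(dz)\iint\frac{\I(x\le y)}{1+n(x,y)}\,m_X(z,dx)\,m_Y(z,dy),
\end{equation}
where $n(x,y)$ is the number of $k\ge3$ with $x_k=y_k=z$. The other half of the term, in which $x_1\neq x_2$ and $y_1=y_2$, is $I_r$ for the processes $(-Y,-X)$. It has the same limit, so \eqref{limit} will prove the lemma.

For $Q\subseteq\{3,\dots,N\}$, let $m^Q_X(z,\cdot)$ be the restriction of $m_X(z,\cdot)$ to the points with $\{k\ge3:x_k=z\}=Q$. Then $I_r=\sum_Q\int\Gamma^Q_r\,d\omega^Q_r$, where
\begin{align*}
\Gamma^Q_r(z,y)&=\int\prod_{k\ge3,\,k\notin Q}\Phi\Bigl(\frac{y_k-x_k}r\Bigr)\,m^Q_X(z,dx),\\
\omega^Q_r(dz,dy)&=\frac{\I(y_1\ne y_2)}{r^2}\,\phi\Bigl(\frac{y_1-z}r\Bigr)\phi\Bigl(\frac{y_2-z}r\Bigr)\prod_{k\in Q}\Phi\Bigl(\frac{y_k-z}r\Bigr)\,dz\,\mu_Y(dy).
\end{align*}

\emph{Step 1: nearby particles form two groups.} Let $\ell^{IJ}=\E\int e^{-\lambda t}\delta_{Y(t)}\,dL^{IJ}_t$, and define $\ell^{12}$ similarly. The bracket of $g_{IJ}(Y)$ grows at rate $2$ while $g_{IJ}(Y)>0$. So for bounded $w\ge0$ of compact support, the occupation formula and the right-continuity of local time give
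\begin{equation}\label{occ}
r^{-1}w(g_{IJ}/r)\,\I(g_{IJ}>0)\,\mu_Y\to\Bigl(\tfrac12\int_0^\infty w\Bigr)\ell^{IJ}\qquad\text{weakly.}
\end{equation}
We claim that, for any three indices,
\begin{equation}\label{three}
\lim_{\delta\to0}\limsup_{r\to0}\frac1r\mu_Y\{y_i,y_j,y_k\text{ are distinct, all within }\delta,\text{ and two within }r\}=0 .
\end{equation}
To see this put $g_0=y_j-y_i$, $g_1=g_{\{i\}\{j,k\}}$ and $g_2=g_{\{i,k\}\{j\}}$. Then
\[
\I(y_i<y_k<y_j,\ g_1\wedge g_2<r)\le\I(0<g_1<r)+\I(0<g_2<r)-\I(0<g_0<r).
\]
By \eqref{occ}, the right side times $r^{-1}\mu_Y$ converges weakly to a finite measure. Since $g_0^+=g_1^++g_2^+$, Tanaka's formula shows that this measure does not charge $\{y_i=y_j=y_k\}$. This proves \eqref{three}.

\emph{Step 2: the limit of $\omega^Q_r$.} By \eqref{occ} these measures are bounded and tight. Pass to a subsequence along which they converge, for each $Q$, to a measure $\omega^Q$. It is carried by $\{z=y_1=y_2\}$, and its $y$-marginal is at most $\frac12\ell^{12}$. Fix $C\supseteq\{1,2\}$. We compute $\omega^Q$ on the set where $\{k:y_k=z\}=C$. To do so, integrate a continuous function with compact support in $\{y_k\ne y_1\text{ for all }k\notin C\}$, multiplied by a continuous cutoff that keeps the coordinates in $C$ within $\delta$ of each other. Then let $r\to0$ and $\delta\to0$, in that order.

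The factor for $k\in Q\setminus C$ becomes $\I(y_k>z)$. By \eqref{three} we may assume that the coordinates in $C$ take exactly two values. They then define an ordered partition $(I,J)$ of $C$ that separates $1$ from $2$. Integrating the remaining factors over $z$ gives $r^{-1}w_{IJ}(g_{IJ}/r)$, where
\[
w_{IJ}(a)=\int\phi(\xi)\phi(\xi+a)\Phi(\xi)^{|Q\cap I|}\Phi(\xi+a)^{|Q\cap J|}\,d\xi .
\]
Use \eqref{three} again to drop the restriction to two values, and apply \eqref{occ}. On the set in question we obtain
\[
\omega^Q=\prod_{k\in Q\setminus C}\I(y_k>z)\sum_{(I,J)}\Bigl(\tfrac12\int_0^\infty w_{IJ}\Bigr)\ell^{IJ}.
\]
Now restrict to $z\in S$ and use \eqref{rule}. There are four contributions, in which particle $1$ or $2$ leaves to the left or to the right, and each has weight $\frac12\ell^{12}$. For either particle, the two integrals of $w_{IJ}$ add up to $\int\phi\,\Phi^n=1/(1+n)$, where $n=|Q\cap C|$. By \eqref{path}, $\ell^{12}=2\int\vartheta(dz)\,m_Y(z,\cdot)$ on $\{y_1\in S\}$. Hence
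\begin{equation}\label{omega}
\I_S(z)\,\omega^Q(dz,dy)=\frac{\prod_{k\in Q}\I(y_k\ge z)}{1+|\{k\in Q:y_k=z\}|}\,\vartheta(dz)\,m_Y(z,dy).
\end{equation}

\emph{Step 3: passage to the limit in $I_r$.} By Lemma \ref{forward} there is an open set $O$, of arbitrarily small capacity, off which the functions $m$ of all the pairs $(X_1,X_k)$ are continuous. The measure $\E\int e^{-\lambda t}\delta_{X(t)}\,dL^z_t(X_1)$ is weakly continuous in $z$. Off $O$, its mass on each of the closed sets $\{x_k=x_1\}$ is continuous too. So along a convergent sequence of such $z$, its mass on $\{0<|x_k-x_1|\le\delta\}$ is asymptotically small with $\delta$. It follows that each $m_X^Q(z,\cdot)$ is weakly continuous on $\R\setminus O$. By Lemma \ref{forward}, its marginals for $k\ge3$, $k\notin Q$, have no atoms. Therefore $\Gamma^Q_r$ converges, uniformly on compact subsets of $(\R\setminus O)\times\R^N$, to
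\[
\Gamma^Q(z,y)=m_X^Q\bigl(z,\{x_k\le y_k\text{ for all }k\ge3,\ k\notin Q\}\bigr),
\]
and this function is continuous there. All these functions are bounded by $r_\lambda(0)$.

It remains to bound the mass of $\{z\in O\}$. Let $\ell$ belong to the pair $(Y_1,Y_2)$. The times before this pair first meets contribute $O(r)$ to the mass of $\omega_r^Q$, because the Green function of killed Brownian motion vanishes linearly at the boundary. By \eqref{poisson}, the $z$-marginal of the rest is dominated by the convolution of $\ell$ with a subprobability density. By \eqref{energy},
\[
\limsup_{r\to0}\omega^Q_r\{z\in O\}+\omega^Q\{z\in O\}\le c\,\|\ell\|_{H^{-1/2}}\capa(O)^{1/2}.
\]
Extend $\Gamma^Q$ from $(\R\setminus O)\times\R^N$ to a continuous function with the same bound, use weak convergence, and let $\capa(O)\to0$. We get $I_r\to\sum_Q\int\Gamma^Qd\omega^Q$. By \eqref{path}, $\Gamma^Q$ vanishes for $z\notin S$. So \eqref{omega} gives \eqref{limit}, whichever subsequence was chosen.
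\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The measure $\Theta$ exists by Proposition \ref{local} and Theorem \ref{markov}. By Lemma \ref{erode} the $N$-point motion is $\Theta$-eroding from every starting point. Let $X$ be any $\Theta$-eroding process. Apply Lemma \ref{duality}, taking for $Y$ the $N$-point motion started at an arbitrary point. This shows that $\nu_X$ determines $\mu_X$ for every $\lambda$, and hence the law of $X(t)$ for every $t$. Properties (i) and (ii) survive conditioning on the past and shifting time, so the law of $X$ is determined.

Since $U_\Theta^*U_\Theta=U_{2\Theta}$, the flows $K^A$ and $K^\Theta$ have the same $N$-point motions, and so the same law. The two-point motion of $K^\Theta$ determines $\Theta$ by Proposition \ref{unique}.
\end{proof}

For locally finite $\Theta$ the characterization takes the form given in the Introduction.

\begin{proposition}\label{radon}
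Let $\Theta\in\M$ be locally finite. A continuous process $X$ is $\Theta$-eroding if and only if \eqref{mp} is a martingale for every $f\in L_N$, in a common filtration, and $d\langle X_i,X_j\rangle=\I(X_i=X_j)\,dt$ for all $i,j$. In particular this martingale problem is well posed.
\end{proposition}

\begin{proof}
Since $H_\Theta$ contains $C_c^\infty(\R)$, the complement of $S$ is polar and $\vartheta=2\Theta$. By Lemma \ref{forward}, the restriction to $S$ can then be dropped from \eqref{path} and \eqref{rule}. Put $R_k=\int\Theta(dz)L^z(X_k)$.

Suppose that $X$ is $\Theta$-eroding. Then $dL^{ij}=4\I(X_i=X_j)\,dR_i$. Where the coordinates in $C=I\cup J$ agree, we have
\[
\sum_k(\nabla_{e_k}+\nabla_{-e_k})g_{IJ}^+=\I(|I|=1)+\I(|J|=1).
\]
So \eqref{rule} says exactly that $g^+_{IJ}(X)$ has the drift prescribed by \eqref{mp} at such times. For $i\in C$, the function $\max_Cx_k-x_i$ is the sum of the $g^+_{IJ}$ over the partitions of $C$ with $i\in I$. Hence $\max_CX_k$ also has the prescribed drift at these times. At any other time it agrees locally with the maximum over the smaller set of indices that attain it. So it has the prescribed drift at all times. These maxima and the constants span $L_N$.

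Conversely, linear $f$ show that the coordinates are Brownian motions. The choice $f=|x_i-x_j|$ gives $dL^{ij}=2\I(X_i=X_j)(dR_i+dR_j)$. By \eqref{pot} the function $m$ does not depend on the order of the pair, so $\ell=4m\Theta$, and $m=G_\lambda^{2\Theta}\sigma_\nu$. As at the end of the proof of Proposition \ref{revuz}, this gives (i). The choice $f=g_{IJ}^+$ then gives (ii).
\end{proof}

When $\Theta=\theta\,dz$, the drift in \eqref{mp} is $\theta\sum_k(\nabla_{e_k}+\nabla_{-e_k})f\,dt$. This is the generator found in \cite[Section 6]{hw}.

\section{Consequences and generalisations}

Theorem \ref{main} describes the joining as well as the flow. Every joining is a local one, composed with an isomorphism between two factors of the web.

\begin{corollary}
If $A^*A=U_{2\Theta}$, then $A=VU_\Theta$ for a joining $V$ that is a partial isometry.
\end{corollary}

\begin{proof}
Define $V$ by first conditioning on $K^\Theta$, and then replacing each function of $K^\Theta$ by the same function of $K^A$. This is a partial isometry because the two flows have the same law. It is a joining because each flow is generated by its past and its future, and these are measurable with respect to the past and the future of the web. The operators $V^*A$ and $U_\Theta$ agree on functions of a single position $W_{x,s}(t)$. So they have the same pair process, and $V^*A=U_\Theta$ by Proposition \ref{unique}. Then $\|V^*AF\|=\|AF\|$ for all $F$, which gives $A=VV^*A=VU_\Theta$.
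\end{proof}

Say that a flow of kernels is a \emph{factor} of the web if it can be realized as a function of a web that commutes with time shifts, with each $K_{s,t}$ measurable with respect to $\F_{s,t}$. Equivalently, its noise is isomorphic to a subnoise of the noise of the web \cite{tsirelson}.

\begin{corollary}
Let $K$ be a stochastic flow of kernels whose $N$-point motions are Feller, and consist of standard Brownian motions that are independent while apart. Then $K$ is a factor of the web if and only if it has the law of some $K^\Theta$. In particular, a driftless Howitt--Warren flow is a factor of the web if and only if it is a symmetric erosion flow $K^{\theta\,dz}$, with $\theta\ge0$.
\end{corollary}

\begin{proof}
Each $K^\Theta$ is a factor by construction. Conversely, Le Jan and Raimond \cite[Sections 3 and 4]{ljr} couple $K$ with the flow obtained by making its particles coalesce when they meet, which here is a Brownian web $\W'$. Their coupling has stationary independent increments, and $K$ is recovered by filtering $\W'$ with respect to $K$. If $K$ is a factor of a web $\W$, take $\W$ and $\W'$ conditionally independent given $K$. This is a joining whose flow is $K$, and Theorem \ref{main} applies. For a Howitt--Warren flow the two-point motion is of the form \eqref{sticky}, which forces $\Theta$ to be a multiple of Lebesgue measure.
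\end{proof}

The next statement is due to Ellis and Feldheim \cite{ef} when $E$ is a single point.

\begin{corollary}
Let $E\subseteq\R$ be closed. The paths of the web, each stopped on first hitting $E$, determine the web if and only if $E$ has zero logarithmic capacity.
\end{corollary}

\begin{proof}
The $\sigma$-algebra of the stopped paths is shift invariant and is generated by its past and future parts. So conditioning on it is a joining $A$, which is local because $A=A^*A$. Two of its paths that meet outside $E$ stay together until they hit $E$, so $\ell$ is carried by $E$. If $E$ is polar, then $\ell=0$ by Lemma \ref{forward}, and $A=U_0=I$.

If $E$ is not polar, then $U_{\infty_E}\ne I$. For this joining, compare \eqref{var} and \eqref{weak} with smooth $v$ supported off $E$. We see that $\ell$ is carried by $E$. Hence for two paths from the same point, $|X-X'|$ is a martingale, and so is zero, until $X$ hits $E$. The two webs have the same stopped paths without being almost surely equal.
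\end{proof}

Finally we allow drifts, in the spatially homogeneous case. The couplings of \cite[Section 7]{hw} have drifts $\beta_1,\beta_2$ and a parameter $\theta\ge|\beta_1-\beta_2|/2$, and satisfy \eqref{sticky} with the symmetric local time. Their flows are the asymmetric erosion flows \cite{sss}. There are essentially no other homogeneous couplings.

\begin{proposition}
Suppose that a joining of webs with drifts $\beta_1$ and $\beta_2$ is invariant under translations of space. Then either the webs are independent, or after a translation of $\W'$ they form one of these couplings.
\end{proposition}

\begin{proof}
The drifts vanish under magnification, so parts (1) and (2) of Lemma \ref{rigid} hold with the same proof. The function $\rho_A$ is invariant under $(x,x')\mapsto(x+c,x'+c)$. By (2) it vanishes off a single line, which we move to the diagonal. This gives the first equation in \eqref{sticky}. The difference $X-X'$ is a Feller process. If it spends no time at zero, then all paths of one web are orthogonal to all paths of the other, and the webs are independent by martingale representation. Otherwise its time at zero is a nonzero continuous additive functional carried by one point, and every other such functional is a multiple of it \cite[V.3]{bg}. This gives the second equation. The right and left local times at zero are $2\theta\pm(\beta_1-\beta_2)$ times the time spent there, so $|\beta_1-\beta_2|\le2\theta$.
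\end{proof}

We have not classified the joinings of webs with drift that are not homogeneous in space. Proposition \ref{selfdual}, which forces the erosion to be symmetric, is not available for them.

\end{document}
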